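\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{\mathord{\restriction}}

\title{Decomposing with a Prescribed Number of Smooth Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least number of sets with $n$-dimensional tangent planes needed to cover $\R^m$ is denoted by $\dd_{m,n}$. It will be shown that below $\aleph_\omega$ these cardinals obey only the known restrictions. If $\aleph_1\le\kappa_{n+1}\le\kappa_n\le\kappa_{n+1}^+<\aleph_\omega$ for all $n$, then it is consistent that $2^{\aleph_0}=\kappa_0$ and $\dd_{m,n}=\kappa_n$ for all $m>n$. In particular, $\R^{n+1}$ can be the union of $\aleph_1$ hypersurfaces of class $C^1$ while $2^{\aleph_0}=\aleph_{n+1}$, the largest value possible.
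\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of smooth sets needed to cover Euclidean space. An $n$-plane will mean an $n$-dimensional linear subspace of $\R^m$, and $\angle(v,T)$ will denote the angle between a non-zero vector $v$ and a plane $T$.

\begin{defin}
Let $1\le n<m$. A set $E\subseteq\R^m$ is \emph{$n$-smooth} if for each $b\in E$ there is an $n$-plane $T_b$ such that $\angle(a-b,T_b)\to0$ as $a\to b$ in $E$. It is \emph{uniformly $n$-smooth} if, in addition, $E$ is compact, $b\mapsto T_b$ is continuous and the convergence is uniform. The $0$-smooth sets are the discrete ones. The least number of $n$-smooth sets covering $\R^m$ is $\dd_{m,n}$, so that $\dd_{m,0}=2^{\aleph_0}$.
\end{defin}

These cardinals are due to Stepr\=ans \cite{S1,S2}. He proved, for any single $n\ge1$, the consistency of $\dd_{m,n}=\aleph_1<\dd_{m,n-1}=\aleph_2$. His models are countable support iterations, so the continuum is $\aleph_2$ and only two values are available.

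\begin{defin}
A sequence of cardinals $\{\kappa_n\}_{n\in\omega}$ is \emph{admissible} if $\aleph_1\le\kappa_{n+1}\le\kappa_n\le\kappa_{n+1}^+$ for all $n$.
\end{defin}

The sequence $\{\dd_{n+1,n}\}_{n\in\omega}$ is always admissible. The main result, Theorem~\ref{main}, is that every admissible sequence below $\aleph_\omega$ is realized in some model. Sequences with $\kappa_0\ge\aleph_\omega$ are not treated.

Section~3 forces, without adding reals, a structure on $\kappa_0$ which prescribes which generic reals may be changed while others are held fixed. Section~4 proves a partition theorem for finite configurations of such changes, and Section~5 adds the reals. Related work and applications are discussed in Section~6.

\section{Bounds in ZFC}

\begin{lemma}\label{cone}
Every $n$-smooth $E\subseteq\R^m$ is a countable union of sets $E'$ with the following property. For some $l\le n$ and $\epsilon>0$, every secant of $E'$ makes an angle at least $\epsilon$ with the $l$-th coordinate axis, the axes being numbered from $0$.
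\end{lemma}

\begin{proof}
An $n$-plane omits one of the first $n+1$ axes. So for each $b\in E$ there are $l\le n$ and $k$ such that the secants at $b$ of length less than $1/k$ make an angle at least $1/k$ with axis $l$. Partition $E$ according to $(l,k)$, and then into sets of diameter less than $1/k$.
\end{proof}

\begin{theor}\label{zfc}
The sequence $\{\dd_{n+1,n}\}_{n\in\omega}$ is admissible.
\end{theor}

\begin{proof}
The sets of Lemma~\ref{cone} are nowhere dense, so the cardinals are uncountable. If $E$ is $n$-smooth then $E\times\R$ is $(n+1)$-smooth, so the sequence does not increase. The inequality $\dd_{n+1,n}\le\dd_{n+2,n+1}^+$ is Theorem~2.1 of \cite{S1}.
\end{proof}

\section{The preparatory iteration}

Fix an admissible sequence with $\lambda=\kappa_0<\aleph_\omega$. For a cardinal $\mu\in[\aleph_1,\lambda]$ let $d(\mu)$ be the least $n$ such that $\kappa_n\le\mu$, or $\infty$ if there is none. Then $d(\lambda)=0$. Admissibility gives $d(\mu^+)<d(\mu)$ whenever $\mu<\lambda$ and $d(\mu)$ is finite.

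The construction starts from $L$. By Jensen's square principle \cite{J} there are closed unbounded sets $Q_\delta\subseteq\delta\setminus|\delta|$, for the limit ordinals $\delta\in(\omega_1,\lambda)$ which are not cardinals, such that $\otp Q_\delta\le|\delta|$ and $Q_\beta=Q_\delta\cap\beta$ for each limit point $\beta$ of $Q_\delta$. For a countable limit $\delta$ choose a cofinal $\Lambda_\delta\subseteq\delta$ of type $\omega$. For larger $\delta<\lambda$ of cofinality $\omega$, let $\Lambda_\delta$ be the image of $\Lambda_{\otp Q_\delta}$ under the increasing enumeration of $Q_\delta$.

A \emph{label} is either an ordinal $\delta\in(\omega_1,\lambda)$ of cofinality $\omega$ or a singleton $\{a\}\subseteq\lambda$. In the second case put $\Lambda_{\{a\}}=\{a\}$. A \emph{tail} of a linear order is a non-empty final segment, and a set is \emph{cofinal} in the order if it meets every tail. A set \emph{captures} the label $\ell$ if it contains a tail of $\Lambda_\ell$.

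A \emph{string} is a subset of $\lambda$ with a well ordering, not necessarily the usual one. Subsets of strings carry the induced order. Two strings have the same \emph{germ} if they have a common tail. The germ of $U$ is written $[U]$, and $[U]\cap S$ means $[U\cap S]$ when $S$ is cofinal in $U$.

\begin{defin}
A \emph{geometry} on $Z\subseteq\lambda$ consists of linearly ordered sets $\Omega_\ell\subseteq\lambda$, for all singleton labels and some ordinal labels, and of finite sets $\G(S)$, for all countable $S\subseteq Z$, such that:
\begin{enumerate}
\item[(G1)] $\Omega_{\{a\}}=\{a\}$. For an ordinal $\delta$, the set $\Omega_\delta$ is disjoint from $|\delta|\cup[\delta,|\delta|^+)$, each of its tails captures $\delta$, and each $\alpha<\delta$ is disjoint from one of its tails.
\item[(G2)] The members of $\G(S)$ are pairs $(\ell,g)$, where $g$ is the germ of a cofinal substring of $\Omega_\ell$ contained in $S$. If $S'\subseteq S$ is cofinal in $g$ then $(\ell,g\cap S')\in\G(S')$.
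\end{enumerate}
A pair is \emph{allowed} if it belongs to some $\G(S)$. A set $C\subseteq Z$ is \emph{regular} if it captures $\ell$ whenever $S\subseteq C$ and $(\ell,g)\in\G(S)$.
\end{defin}

By (G2), $C$ is regular exactly when it captures $\ell$ for every allowed $(\ell,g)$ such that $C$ is cofinal in $g$. Hence finite sets are regular, and so are finite unions and intersections of regular sets.

A cofinal substring of $\Omega_\ell$ which captures $\ell$ will be called an \emph{$\ell$-string}. Its germ determines $\ell$. Indeed, if it has a last element $a$ then $\ell=\{a\}$, and otherwise $\ell$ is the supremum of the least ordinals of its tails.

Well order the labels by $\prec$, with the singletons first, and with $\delta\prec\delta'$ if either $|\delta|>|\delta'|$, or $|\delta|=|\delta'|$ and $\delta<\delta'$. By (G1),
\begin{equation}\label{rank}
\text{if $\ell'\prec\ell$ then $\Omega_{\ell'}$ is disjoint from a tail of $\Lambda_\ell$.}
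\end{equation}

The next notion is an infinitary form of a shelling of a convex geometry \cite{EJ}.

\begin{defin}
A \emph{cap} of a regular set $A$ is a string $U\subseteq A$ such that the following hold for each initial segment $I$ of $U$.
\begin{itemize}
\item $(A\setminus U)\cup I$ is regular.
\item If $I\ne\emptyset$ has a countable cofinal subset, then there is a label $\ell$, captured by every tail of $I$, such that $(\ell,[I\cap S])\in\G(S)$ for all countable $S\subseteq(A\setminus U)\cup I$ cofinal in $I$.
\end{itemize}
This $\ell$ is the \emph{label of $I$}. It is unique, since for all large $S$ a tail of $I\cap S$ is an $\ell$-string.
\end{defin}

Three facts will be used throughout.
\begin{enumerate}
\item[(C1)] If $V$ is a tail of $U$, then $U$ is a cap of $A$ if and only if $V$ is a cap of $A$ and $U\setminus V$ is a cap of $A\setminus V$.
\item[(C2)] If $U$ is a cap of $A$ and $C$ is regular, then $U\cap C$ is a cap of $A\cap C$. If $U$ has label $\ell$ and $C$ is cofinal in $U$, then $C$ captures $\ell$ and $U\cap C$ has label $\ell$.
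\item[(C3)] A countable regular set $A$ has only countably many caps.
\end{enumerate}
The first two follow directly from the definitions. For the third, fix a representative of each germ occurring in $\G(A)$. A non-empty cap ends with one of the countably many tails of these representatives. Removing this tail lowers the order type, so finitely many such removals exhaust the cap.

\begin{defin}\label{good}
For a cardinal $\mu\in[\aleph_1,\lambda]$, a geometry on $\lambda$ is \emph{$\mu$-good} if the following hold.
\begin{enumerate}
\item[(a)] $\Omega_\delta$ is defined only for $\delta>\mu$, and no allowed pair has a label $\{a\}$ with $a<\mu$.
\item[(b)] On each $Z\in[\lambda]^{\le\mu}$ there is $\phi:Z\to[\lambda]^{<\omega}$ such that, whenever $S\subseteq Z$ and $(\delta,g)\in\G(S)$ with $\delta$ an ordinal, $\delta$ is a limit point of $\bigcup_{a\in S}\phi(a)$.
\item[(c)] Each $Z\in[\lambda]^{\le\mu}$ is contained in a regular $D$ of size $\mu$ such that, for every regular $A$ of size at most $\mu$, the set $A\setminus D$ can be ordered as a cap of $A$.
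\item[(d)] If $\theta\in[\mu,\lambda]$ is a cardinal and $B$ is countable, then there is a finite $P\subseteq\theta$ such that, for every $S\subseteq B$, at most $d(\theta)$ members of $\G(S\cup P)$ have a label other than a singleton from $P$. For $\theta=\mu$ one can take $P=\emptyset$.
\item[(e)] If $\theta\in[\mu,\lambda]$ is a cardinal, $T\in[\lambda]^{\le\theta}$ and $k\le d(\theta)$ is finite, then there is $K\in[\lambda\setminus T]^k$ such that, for each $a\in K$, every countable regular $A\supseteq K$ has a cap meeting $T\cup K$ exactly in $\{a\}$.
\end{enumerate}
\end{defin}

The geometry with no ordinal labels and with every $\G(S)$ empty is $\lambda$-good.

Below, $\chi$ is a large regular cardinal, and elementary submodels of $H(\chi)$ contain all objects under discussion. If such a model $M$ is closed under $\omega$-sequences then $M\cap\lambda$ is regular.

\begin{lemma}\label{filtration}
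In a $\mu$-good geometry, every regular $Z$ of size at most $\mu$ has a well ordering of type $|Z|$ all of whose initial segments are regular.
\end{lemma}

\begin{proof}
Proceed by induction on $\theta=|Z|$, the countable case being trivial. It suffices to write $Z$ as a continuous increasing union of $\theta$ smaller regular sets $Z_i$. Then $Z_{i+1}\setminus Z_i$ can be ordered as in $Z_{i+1}$, and each proper initial segment is a union of two regular sets.

Take $\phi$ as in (b). Take a continuous $\in$-chain $\{N_i\}_{i<\theta}$ of elementary submodels of size less than $\theta$ with $N_i\cap\theta\in\theta$. For each cardinal $\nu\in(\theta,\lambda]$ let $\beta^\nu_i=\sup(N_i\cap\nu)$ and $\beta^\nu=\sup_i\beta^\nu_i$. The set $H$ of those $i$ for which every $\beta_i^\nu$ is a limit point of $Q_{\beta^\nu}$ is closed unbounded in $\theta$.

Let $N=N_i$, where $i$ is a limit point of $H$. It will be shown by induction that $N$ contains a tail of $\Lambda_\delta$ whenever $\delta<\lambda$ is a limit point of $N$ of cofinality $\omega$. This is clear if $\delta<\theta$ or $\delta\in N$. Otherwise let $\beta$ be the least ordinal of $N$ above $\delta$, and let $\nu=|\delta|^+$.
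\begin{itemize}
\item If $\beta<\nu$ then $\delta$ is a limit point of $Q_\beta$ by elementarity. So $Q_\delta\cap\alpha=Q_\beta\cap\alpha\in N$ for $\alpha\in N\cap\delta$.
\item If $\beta=\nu$ then $\delta=\beta^\nu_i$. So $Q_\delta\cap\beta^\nu_j=Q_{\beta^\nu_j}\in N$ for $j\in H\cap i$.
\end{itemize}
In both cases cofinally many proper initial segments of $Q_\delta$ belong to $N$. Hence $\otp Q_\delta<\delta$ is a limit point of $N$, and the induction hypothesis for $\otp Q_\delta$ gives the assertion for $\delta$.

If $S\subseteq Z\cap N$ and $(\delta,g)\in\G(S)$, then $\delta$ is a limit point of $N$ because $\phi\in N$. So both $N$ and $Z$ capture $\delta$. Therefore $Z\cap N$ is regular.
\end{proof}

The partial order in the next proof is modelled on the usual one for adding a simplified morass \cite{V}.

\begin{lemma}\label{step}
Suppose that $\aleph_1\le\mu<\lambda$, that $\mu^{\aleph_0}=\mu$ and $2^\mu=\mu^+$, and that $\G$ is a $\mu^+$-good geometry. Then some partial order with the $\mu^{++}$-chain condition, which adds no $\mu$-sequences of ordinals, forces that there is a $\mu$-good geometry.
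\end{lemma}

\begin{proof}
Notions referring to $\G$ will be called \emph{old}, and ordinal labels in $(\mu,\mu^+)$ will be called \emph{new}. Let $d=d(\mu)-d(\mu^+)\ge1$, or $d=\infty$ if $d(\mu)=\infty$.

A condition $p$ consists of a set $A_p\in[\lambda]^\mu$, with $\gamma_p=A_p\cap\mu^+$ an ordinal at least $\mu$, and a geometry $\G_p$ on $A_p$ in which $A_p$ is regular. Its orders are the old $\Omega_\ell$ together with orders $\Omega^p_\delta\subseteq A_p$ for the new labels $\delta\le\gamma_p$. It is required that:
\begin{enumerate}
\item $\G_p(S)$ consists of $\G(S)$ and at most $d$ further pairs, none with a label $\{a\}$ where $a<\mu$;
\item each allowed pair whose label is an ordinal above $\mu^+$ is allowed in $\G$;
\item some $\phi_p:A_p\to[\lambda]^{<\omega}$ satisfies (b) for the new labels.
\end{enumerate}
Define $q\le p$ if $A_q\supseteq A_p$, $\G_q$ extends $\G_p$, $\Omega^q_\delta\cap A_p=\Omega^p_\delta$ for $\delta\le\gamma_p$, and $A_q\setminus A_p$ can be ordered as a cap of $A_q$. This is transitive by (C1). There is a trivial condition with $A_p=\mu$.

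By (a), old caps are disjoint from $\mu^+$, and old regularity is unaffected by changes below $\mu^+$. Together with (2), the first remark shows:
\begin{itemize}
\item[$(*)$] an old cap of a $\G_p$-regular set is also a cap in $\G_p$.
\end{itemize}

\emph{Finite extensions.} Let $K$ be finite and disjoint from $A_p$, with $|K|\le d$ and with $(A_p\cup K)\cap\mu^+$ an ordinal. For $S\subseteq A_p\cup K$ meeting $K$, add to $\G(S)$ the pairs $(\{a\},[\{a\}])$ with $a\in S\cap K$. This gives an extension of $p$ in which $K$, in any order, is a cap of $A_p\cup K$.

\emph{Limits.} Let $\{p_i\}_{i<\eta}$ be descending, where $\eta<\mu^+$ is a limit, and write $A_i$ and $\gamma_i$ for $A_{p_i}$ and $\gamma_{p_i}$. Assume that the $\gamma_i$ strictly increase and that $A_{i+1}\setminus A_i$ has been ordered as a cap $U_i$. Assume also that the terms at limit indices were formed as described next, and that $A_\eta=\bigcup_iA_i$ is regular in $\G$.

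Let $\gamma=\sup_i\gamma_i$, let $W$ be the concatenation of the $U_i$, and take the union of the geometries. If $\eta$ has cofinality $\omega$, put $\Omega_\gamma=W$ and assign $\G(S)\cup\{(\gamma,[W\cap S])\}$ to each countable $S\subseteq A_\eta$ contained in no earlier $A_i$. The part of $W$ from $U_i$ on meets $\mu^+$ in $[\gamma_i,\gamma)$, so (G1) holds. This part is a cap of $A_\eta$: its proper initial segments are handled by induction on $\eta$, and the whole of it by the pairs just added.

Of the remaining requirements only (3) needs an argument. Let $\phi=\phi_{p_0}$ on $A_0$, and let $\phi(a)=\phi_{p_{i+1}}(a)\cup\{\gamma_i\}$ for $a\in U_i$. Given a pair $(\delta,g)$ assigned to $S$ with $\delta$ new, take the least $i\le\eta$ such that $S\cap A_i$ is cofinal in $g$. If $i=0$ or $i=j+1$, apply (G2) and (3) to $S\cap A_0$ or to $S\cap U_j$. If $i$ is a limit, then $S$ meets $U_j$ for cofinally many $j<i$, and so $\delta=\gamma_i$ by (G2). In each case $\phi$ works. The result is therefore a condition below every $p_i$.

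\emph{Covering.} Every $Z\in[\lambda]^{\le\mu}$ is contained in $A_q$ for densely many $q$. To see this, enlarge $Z$ to an old regular set of size $\mu$ and enumerate it as $\{z_i\}_{i<\mu}$ by Lemma~\ref{filtration}. At step $i+1$ add $z_i$, provided that $i<\mu$ and $z_i\notin A_i\cup\mu^+$, and then add $\gamma_i$. The unions at limit stages are regular in $\G$, so the construction can continue until $Z$ is covered.

\emph{Distributivity.} Given $p$ and $\mu$ dense open sets, take an elementary submodel $M$ of size $\mu^+$ closed under $\mu$-sequences. Order $M\cap\lambda$ by Lemma~\ref{filtration}. Choose $p_{i+1}\in M$ in the $i$-th dense set, so that $\gamma_{i+1}>\gamma_i$ and $A_{i+1}$ includes an initial segment of $M\cap\lambda$ containing $A_i$. At each limit $i\le\mu$ the union is an initial segment. So the limit condition exists, and it belongs to $M$.

\emph{The chain condition.} Given $\mu^{++}$ conditions, it may be assumed that they have the same $\gamma_p$, that the $A_p$ form a $\Delta$-system with root $R$, and that the geometries agree on $R$. Apply (c) to $R$ and discard at most $\mu^+$ conditions, so that each $A_p\setminus R$ can be ordered as an old cap of $A_p$. Fix one condition $p'$, with such a cap $U$. Apply (c) to $A_{p'}$ to obtain $D$, and choose another condition $p$ with $A_p\cap D=R$. Then $A=A_p\cup A_{p'}$ is regular in $\G$, and $A_p\setminus R$ can be ordered as an old cap of $A$.

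Define $q$ on $A$ by keeping both geometries and letting $\Omega^q_\delta$ be any linear order on $\Omega_\delta^p\cup\Omega_\delta^{p'}$ extending both. If $S$ is contained in neither $A_p$ nor $A_{p'}$, let $\ell$ be the label of the initial segment of $U$ generated by $S\cap U$, and put
$$\G_q(S)=\G(S)\cup\{(\ell,[U\cap S])\}.$$
The added pair belongs to $\G(S\cap U)$, and $U$ is an old cap of $A_{p'}$. This gives (G2) and (2). For (3) take the pointwise union of $\phi_p$ and $\phi_{p'}$.

For each initial segment $I$ of $U$, the set $A_p\cup I=A_p\cup(R\cup I)$ is regular by $(*)$. Hence $q$ is a condition and $U$ is a cap of $A$, so $q\le p$. Also $q\le p'$ by $(*)$.

\emph{The generic geometry.} The union of the generic filter is a geometry on $\lambda$ satisfying (a). Property (b) follows from (2), (3) and the old (b). For (c) take $D=A_p$ with $p$ in the filter and use (C2).

Property (d) for $\theta=\mu$ follows from (1). For $\theta>\mu$, take the old $P$ for $B$. By density, some member of the filter arises by adding the single point $a=\gamma_p$ to a condition $p$ with $B\cup P\subseteq A_p$. Then $P\cup\{a\}$ works, since $\G(S\cup P\cup\{a\})\subseteq\G(S\cup P)$ by (a) and (G2).

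Property (e) for $\theta>\mu$ persists by $(*)$, because the chain condition covers $T$ by a ground model set of size $\theta$. For $\theta=\mu$, write $k=k_0+k_1$ with $k_0\le d(\mu^+)$ and $k_1\le d$. Take $K_0$ of size $k_0$ from the old (e), applied to $T\cup\mu^+$. By density, some member of the filter arises by adding $K_1=[\gamma_p,\gamma_p+k_1)$ to a condition $p$ with $T\cup K_0\subseteq A_p$. Then $K_0\cup K_1$ works, by $(*)$, (C1) and (C2).
\end{proof}

Applying Lemma~\ref{step} to the uncountable cardinals below $\lambda$, in decreasing order, gives the following.

\begin{corol}\label{ground}
There is a forcing extension of $L$, with the same cardinals and the same reals, in which there is an $\aleph_1$-good geometry.
\end{corol}

This extension will be the ground model from now on, and the geometry will be fixed. By Lemma~\ref{filtration}, applied to a model of size $\aleph_1$ closed under $\omega$-sequences, every member of $H(\chi)$ belongs to a countable $N\prec H(\chi)$ with $N\cap\lambda$ regular.

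\section{Tables}

In this section all strings and regular sets are countable. A string $W$ is \emph{legal} at a regular set $C$ if $W\cap C$ is a cap of $C$. It is then legal at all regular subsets of $C$. The objects defined next play the role of the lattice tables of degree theory \cite{L}.

\begin{defin}
A \emph{table} on a regular set $A$ is a finite non-empty set $X$ of \emph{rows} together with a finite sequence of \emph{steps} $(W,\approx)$. Here $W$ is a string and $\approx$ is an equivalence relation on $X$. Each pair of rows $s,t$ has a \emph{state}, which is initially $A$. A step with $s\approx t$ leaves the state alone. A step with $s\not\approx t$ must be legal at the current state $C$, and changes it to $C\setminus W$. The final state is denoted by $\ag(s,t)$, and $s\sim_St$ means that $S\subseteq\ag(s,t)$. An \emph{embedding} is a map of rows which preserves $\ag$.
\end{defin}

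Each $\sim_S$ is an equivalence relation. A function of rows is \emph{$S$-invariant} if it depends only on their $\sim_S$-classes. A table can be restricted to a regular subset of $A$, truncated after any step, or padded with \emph{idle} steps, meaning steps which change no state.

The product $X\times Y$ is the table which performs the steps of $X$ and then those of $Y$, and both factors embed in it. Combinatorial lines are embeddings of $X$ into $X^N$. By the Hales--Jewett theorem \cite{HJ}, for each $r$ there is $N$ such that every $r$-colouring of $X^N$ is constant on a line.

\begin{lemma}\label{top}
\textup{(i)} Let $W$ be legal at $C$ and $C'$. If $W\cap C$ is cofinal in $W$ and has label $\ell$, and $C'$ captures $\ell$, then $W\cap C'$ has label $\ell$.

\textup{(ii)} Let $U_j$ be a cap of $C_j$ with label $\ell$ for $j\le k$, and let finitely many regular sets not capturing $\ell$ be given. Then there is an $\ell$-string $V$, disjoint from the given sets, such that each $V\cap C_j$ is a tail of $U_j$.
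\end{lemma}

\begin{proof}
For (i), the set $C\cap C'$ is cofinal in $W$, so (C2) applies to both caps.

For (ii), pass to tails so that each $U_j$ is an $\ell$-string. Neither the given sets nor the regular sets $C_j\setminus U_j$ capture $\ell$. By (C2), none of them is cofinal in any $U_i$. Let $V$ be a sufficiently short tail of $\bigcup_jU_j$ in the order of $\Omega_\ell$.
\end{proof}

\begin{lemma}\label{subdivide}
Let $R$ be regular. For each side $b\in2$ let $W^b$ be legal at $C^b_0,\dots,C^b_k$. Suppose that $W^0\cap R=W^1\cap R$ as strings and that $C^0_j\cap R=C^1_j\cap R$ for each $j$. Then there is a finite sequence of strings such that:
\begin{itemize}
\item each is an $\ell$-string for some $\ell$ captured by one of the sets $W^b\cap C^b_j$;
\item each is assigned to both sides, or else is disjoint from $R$ and assigned to one side;
\item those assigned to side $b$ can be legally removed in turn from each $C^b_j$, leaving $C^b_j\setminus W^b$.
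\end{itemize}
\end{lemma}

\begin{proof}
Use induction on the natural sum of the order types of the caps $W^b\cap C^b_j$. It may be assumed that $W^b\subseteq\bigcup_jC^b_j$ and that the $W^b$ are not both empty. Call $\ell$ a top label of side $b$ if it is the label of some $W^b\cap C^b_j$ which is cofinal in $W^b$.

Suppose that some side $b$ has a top label $\ell$ which $R$ does not capture. Lemma~\ref{top} gives an $\ell$-string $V$, disjoint from $R$, such that $V\cap C^b_j$ is a tail of $W^b\cap C^b_j$ if $C^b_j$ captures $\ell$, and is empty otherwise. Assign $V$ to side $b$.

Otherwise $R$ is cofinal in each non-empty $W^b$, and so both are non-empty. Let $\ell$ be a top label of side $0$, witnessed by $j$. The cap $W^0\cap C^0_j\cap R=W^1\cap C^1_j\cap R$ has label $\ell$ and is cofinal in both $W^0$ and $W^1$. So Lemma~\ref{top} gives a single $\ell$-string $V$ which meets the sets $C^b_j$ of both sides in the way just described. Assign $V$ to both sides.

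In either case remove $V$ from the sides to which it is assigned, and apply the induction hypothesis.
\end{proof}

\begin{lemma}\label{normal}
The steps of any table can be changed, without changing $\ag$, so that:
\begin{itemize}
\item each string is an $\ell$-string for some $\ell$, and at most one string $V_\ell$ is used for each $\ell$;
\item each state which meets $V_\ell$ captures $\ell$;
\item each equivalence relation has at most two classes.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{subdivide}, with two identical sides and $R=A$, replaces any step by finitely many steps with the same relation whose strings are $\ell$-strings for various $\ell$. Having done this, treat the labels in $\prec$-decreasing order.

To treat $\ell$, consider the caps $W\cap C$, where $W$ is an $\ell$-string of the table and $C$ is a state capturing $\ell$ at which $W$ is applied. They all have label $\ell$. Apply Lemma~\ref{top}(ii) to them and to all states of the table which do not capture $\ell$, and call the result $V_\ell$. (If there are no such caps, regard $V_\ell$ as empty and omit it.) Replace each $\ell$-string $W$ by $V_\ell$ followed by a subdivision of $W\setminus V_\ell$. The states at which this subdivision is applied do not capture $\ell$, and $W\subseteq\Omega_\ell$. By \eqref{rank} the labels introduced therefore precede $\ell$, and so the process terminates.

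Immediately after $\ell$ is treated, every state captures $\ell$ or misses $V_\ell$. A state created later lies between $C\setminus W$ and $C$, where $C$ is an earlier state and $W\subseteq\Omega_{\ell'}$ with $\ell'\prec\ell$. By \eqref{rank} the property persists. Finally, replace each step by steps with the same string, each separating one class from the rest.
\end{proof}

For the rest of the section fix a table $X$ on $A$ in this form. Let $V_1,\dots,V_J$ be the strings of its successive steps, and let $\V$ be the set of these strings. Let $\F$ be the family of intersections of states of $X$, including $A$. For $V=V_\ell\in\V$ choose $a_V\in V\cap\Lambda_\ell$ lying in all states which capture $\ell$. Then
\begin{equation}\label{core}
\text{if $C\in\F$ meets $V\in\V$, then $a_V\in C$.}
\end{equation}

A table is \emph{special} if its strings are in $\V$ and its states are in $\F$. It is on $A$ unless otherwise stated. Special tables are closed under products. Each $S\in\F$ can be reached from $A$, within $\F$, by legally removing members of $\V$: concatenate the removals which lead to the states whose intersection is $S$.

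\begin{lemma}\label{glue}
Let $Y$ be a special table on $S\in\F$ all of whose strings meet $S$. Let $Z_0,\dots,Z_k$ be special tables, and let $\iota$ map their disjoint union to $Y$. Suppose that the steps of each $Z_j$ whose strings meet $S$ are exactly the pullbacks under $\iota$ of the steps of $Y$. Then the disjoint union carries a special table in which each $Z_j$ embeds and
$$\ag(s,t)\cap S=\ag(\iota s,\iota t).$$
If every $Z_j$ ends with the pullback of the last step of $Y$, then so does the union, and the $Z_j$ also embed when this step is omitted.
\end{lemma}

\begin{proof}
Begin with steps leading from $A$ to $S$, whose classes are the $Z_j$. Then perform the pullbacks of the steps of $Y$. Insert the remaining steps of each $Z_j$ in their proper places, letting the rows outside $Z_j$ form one further class.

A pair inside $Z_j$ passes through its original states. After the initial steps, any other pair has the state of its image in $Y$. This state is a subset of $S$, so the inserted steps do not affect it.
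\end{proof}

\begin{lemma}\label{connect}
Let $S\in\F$ and $V\in\V$. Let $s,t$ be rows of a special table $Y$ with $\ag(s,t)\cap V=\emptyset$. Every special $Z$ embeds in a special $Z^*$ with the following property. Whenever $z\sim_{S\setminus V}z'$ in $Z$, there are embeddings $e,e':Y\to Z^*$ such that
$$z\sim_Se(s),\qquad e(t)\sim_Se'(t),\qquad e'(s)\sim_Sz'.$$
\end{lemma}

\begin{proof}
Restrict $Y\times Z$ to $S$ and delete the steps whose strings miss $S$. Map $Z$ to this table by $z\mapsto(s,z)$. For each pair $z\sim_{S\setminus V}z'$, map a copy of $Y$ to it by $y\mapsto(y,\psi(y))$, where $\psi(y)=z'$ if $a_V\in\ag(y,s)$ and $\psi(y)=z$ otherwise.

In order to apply Lemma~\ref{glue}, it must be checked that a step $(W,\approx)$ of $Z$ with $W\cap S\ne\emptyset$ pulls back to an idle step at the end of this copy. Suppose that $\psi(y)\not\approx\psi(y')$. Then $z\not\approx z'$, so $W$ misses $S\setminus V$. Since $a_W\in S$ by \eqref{core}, it follows that $a_W\in V$. On the other hand $a_V\notin\ag(y,y')$, so $\ag(y,y')$ misses $V$ by \eqref{core}. It therefore omits $a_W$, and so it misses $W$, as required.

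Let $Z^*$ be the resulting table, and let $e$ and $e'$ be the copies belonging to the pairs $(z,z)$ and $(z,z')$. For the latter, $\psi(s)=z'$ and $\psi(t)=z$.
\end{proof}

An \emph{$S$-edge} of a table is a pair of rows whose state contains $S$ before the last step but not after it. Let $X_i$ be the truncation of $X$ after step $i$.

\begin{lemma}\label{edges}
Given $S_1,\dots,S_l\in\F$ and $r\in\omega$, there is a special $Y$ with the following property. Suppose given an $r$-colouring of its rows and, for each $j$, an $S_j$-invariant $r$-colouring $c_j$ of its unordered pairs. Then there are embeddings $e_i:X_i\to Y$, all mapping into one colour class, and colours $\sigma(j,V)$, such that $c_j(e_is,e_it)=\sigma(j,V_i)$ for every $S_j$-edge $\{s,t\}$ of $X_i$.
\end{lemma}

\begin{proof}
Call a special table $Z$ a $V$-table if its last step has string $V$ and classes given by a function $\beta:Z\to2$. Let $Z^-$ be $Z$ without this step. A $V$-embedding is a map between $V$-tables which preserves $\beta$ and embeds these truncations. It sends $S$-edges to $S$-edges for every $S$.

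Let $S\in\F$, and let $Z_0,\dots,Z_k$ be $V$-tables, one of which has an $S$-edge. Then $V$ meets $S$, it is legal at $S$, and $S\setminus V\in\F$. Embed each $Z_i^-$ in $Z^\circ=\prod_iZ_i^-$, and take $N$ from the Hales--Jewett theorem for $Z^\circ$ and $r$. Make $(Z^\circ)^N\times2$ a table on $S$ by using the steps of $(Z^\circ)^N$ which meet $S$, and then a step with string $V$ separating the values of the last coordinate.

For each $i$ and each line $\rho$, map a copy of $Z_i$ to this table by $z\mapsto(\rho(z),\beta(z))$. Constant coordinates of $\rho$, and variable ones after the first, contribute only idle steps. Add a one-row table over each row of $(Z^\circ)^N\times2$. Lemma~\ref{glue} then yields a $V$-table $Z'$.

Given an $S$-invariant $r$-colouring of the pairs of $Z'$, give $y\in(Z^\circ)^N$ the colour of a pair lying over $(y,0)$ and $(y,1)$. Choose a monochromatic line. Each $S$-edge in a copy belonging to this line is $\sim_S$-equivalent to such a pair with $y$ on the line. So the $Z_i$ have $V$-embeddings into $Z'$ under which all $S$-edges get one colour.

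For each $V$, start with the tables $X_i$ such that $V_i=V$. Apply this construction successively for $S_1,\dots,S_l$, each time to the previous output, skipping any $S_j$ for which there are no edges. Take the product of all the resulting tables, and let $Y$ be a Hales--Jewett power of it.
\end{proof}

A \emph{full product} is a product $\prod_{k\in\omega}Z_k$ of special tables such that every special table embeds in all but finitely many $Z_k$. A \emph{subproduct} is a full product $\prod_jZ'_j$ together with embeddings of the $Z'_j$ into the products of the $Z_k$ over consecutive finite intervals. A \emph{word} is a member of some $\prod_{k<K}Z_k$.

Let $g$ map a full product to $\R^m$. For words of equal length write $v\equiv_gw$ if $g(v\tau)=g(w\tau)$ for all continuations $\tau$. Call $g$ \emph{$\epsilon$-rigid} if, whenever $v\not\equiv_gw$, the vectors $g(v\tau)-g(w\tau')$ are all non-zero and any two of them make an angle less than $\epsilon$.

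\begin{lemma}\label{flat}
Let $P\subseteq A$ and $1\le n<m$. Suppose that for each $S\in\F$ containing $P$, at most $n$ members of $\V$ are legal at $S$, meet $S$ and miss $P$. Let $g_1,\dots,g_l$ be continuous, $A$-invariant, $\epsilon$-rigid maps from a full product to $\R^m$. Then there are an embedding $e$ of $X$ into some $\prod_{k<K}Z_k$ and $n$-planes $T_j$ such that, whenever $s\sim_Pt$ and $e(s)\not\equiv_{g_j}e(t)$,
$$\angle\bigl(g_j(e(s)\tau)-g_j(e(t)\tau'),T_j\bigr)<2\epsilon\quad\text{for all }\tau,\tau'.$$
\end{lemma}

\begin{proof}
The first task is to find the coordinates on which each function depends.

\begin{claim}
For each $g=g_j$ there are $S\in\F$ containing $P$ and a subproduct on which $g$ is $S$-invariant and on which, for words $v\sim_Pw$, one has $v\equiv_gw$ if and only if $v\sim_Sw$.
\end{claim}

Choose $S\supseteq P$ minimal in $\F$ such that $g$ is $S$-invariant on some subproduct, and pass to that subproduct. Let $h$ be a word, and let $s,t$ be rows of a special table $Y$ with $s\sim_Pt$ and $s\not\sim_St$. Then
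\begin{itemize}
\item[$(\dagger)$] there are a word $w$ extending $h$ and an embedding $e:Y\to Z_{|w|}$ such that $we(s)\not\equiv_gwe(t)$.
\end{itemize}
To prove this, let $V$ be the first string which removes a point of $S$ from the state of $s,t$. Then $P\subseteq S\setminus V\in\F$. If $(\dagger)$ fails, Lemma~\ref{connect} gives subtables $Z'_k\subseteq Z_k$ for $k\ge|h|$, forming a full product, such that $wz\equiv_gwz'$ whenever $w$ extends $h$, $|w|=k$ and $z\sim_{S\setminus V}z'$ in $Z'_k$. Changing one coordinate at a time and using continuity shows that $g$ is $(S\setminus V)$-invariant on $\{h\}\times\prod_kZ'_k$. This contradicts the minimality of $S$.

Now build a subproduct one factor at a time. To embed the next table $Y$, begin with any embedding $e$ into a finite product of the next factors. Run through the words $h$ of the subproduct built so far and the pairs $s,t$ as above. If $he(s)\equiv_ghe(t)$, apply $(\dagger)$ to $he(s)$, and lengthen $e$ by the constant word and the embedding it supplies. The two words become inequivalent, and by rigidity they stay so. For general words $v\sim_Pw$ of the subproduct with $v\not\sim_Sw$, consider the first place at which they are not $\sim_S$-equivalent. This proves the claim.

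By rigidity, the conclusion of the claim passes to subproducts. So assume that it holds for all $g_j$ at once, with sets $S_j$. Partition the lines through $0$ into finitely many cells of diameter less than $\epsilon$, and add a cell for the zero vector. Let $\Sigma$ be the set of functions from $\{1,\dots,l\}\times\V$ to the cells, and let $M=J|\Sigma|$.

Choose $k_1<\dots<k_M$ and tables $Y_i$ embedded in $Z_{k_i}$. Here $Y_i$ is given by Lemma~\ref{edges} for $|\Sigma|^{MN_i}$ colours, where $N_i=|Y_1\times\dots\times Y_{i-1}|$. Fix a default row in every $Z_k$, to be used at all unspecified places. For $u\in Y_1\times\dots\times Y_{i-1}$ and $s,t\in Y_i$, let $c^u_j(s,t)$ be the cell of $g_j(u,s)-g_j(u,t)$.

Going down from $i=M$, apply Lemma~\ref{edges} in $Y_i$ to the colourings $\langle c^u_j\rangle_u$. This gives embeddings $e^i_1,\dots,e^i_J$ into a colour class $R_i\subseteq Y_i$, and a function $u\mapsto\sigma_i(u)\in\Sigma$. The colouring of rows is chosen as follows. Inductively, the $\sigma_{i'}$ with $i'>i$ depend only on the first $i$ coordinates, as long as the later coordinates lie in the chosen classes. Colour $y\in Y_i$ by their values at $(u,y)$ for all $u$.

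At the end each $\sigma_i$ is constant on $R_1\times\dots\times R_{i-1}$. Choose $i_1<\dots<i_J$ with the same constant $\sigma$. Let $e(s)$ have the entry $e^{i_b}_b(s)$ at place $k_{i_b}$, a fixed member of $R_i$ at each other place $k_i$, and default entries elsewhere. This is an embedding, because the $X_b$ are truncations of $X=X_J$.

For each $V$ which is legal at $S_j$, meets $S_j$ and misses $P$, pick a vector representing the cell $\sigma(j,V)$. Let $T_j$ be an $n$-plane containing these vectors.

If $s\sim_Pt$ and $e(s)\not\equiv_{g_j}e(t)$, then $\{s,t\}$ is an $S_j$-edge of some $X_b$, and $V_b$ is one of the strings just mentioned. Cut $e(s)$ and $e(t)$ after place $k_{i_b}$. The two words obtained are $\sim_{S_j}$-equivalent except at the last place, and they are inequivalent under $\equiv_{g_j}$ by the claim. With the default continuation, the difference of their values is therefore a non-zero vector in the cell $\sigma(j,V_b)$. Rigidity gives the estimate for all continuations.
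\end{proof}

\section{Covering Euclidean space with a prescribed number of smooth sets}

Let $X$ be a table on $A$, let $F\subseteq A$ be finite, and let $I\subseteq\omega$ be a finite interval. A set $Y\subseteq\omega^{A\times I}$ \emph{represents} $(X,F)$ if there is $e:X\to Y$ such that $e(s)$ and $e(t)$ agree on $\{a\}\times I$ for $a\in\ag(s,t)$, and differ there for $a\in F\setminus\ag(s,t)$.

This depends only on the sets $\ag(s,t)$. By (C3) and the existence of products, there is a \emph{cofinal} sequence $\{(X_k,F_k)\}_{k\in\omega}$ for $A$: the $F_k$ increase to $A$, and every table on $A$ embeds in all but finitely many $X_k$.

\begin{defin}
A condition $p\in\PP$ consists of a countable regular set $A_p$, a partition of $\omega$ into consecutive finite intervals $I_k$, and finite non-empty \emph{blocks} $Y_k\subseteq\omega^{A_p\times I_k}$. It is required that every $(X,F)$ on $A_p$ be represented by all but finitely many blocks. Let $[p]=\prod_kY_k\subseteq\omega^{A_p\times\omega}$. Define $q\le p$ if $A_q\supseteq A_p$ and every member of $[q]$ restricts to a member of $[p]$.
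\end{defin}

Consecutive blocks can be merged without changing $[p]$. So in constructing a condition it suffices to represent each $(X,F)$ infinitely often. For a word $h\in\prod_{k<K}Y_k$, the condition $p_h$ is obtained by shrinking the first $K$ blocks to $h$.

The set $A_p$ can be enlarged to any countable regular $A\supseteq A_p$. Restrict a cofinal sequence for $A$ to $A_p$ and represent its terms in distinct late blocks. Extend each representation by recording the $\sim_{\{a\}}$-class of the row at each new coordinate $a$, and extend all other rows by zeros.

A generic filter thus yields $x_G\in\omega^{\lambda\times\omega}$ whose restrictions lie in $[p]$ for all $p$ in the filter. Functions on $[p]$ will be applied to points with larger domain by restriction.

\begin{lemma}\label{reading}
If $p$ forces that $\dot z$ is an $\omega$-sequence of ordinals, then there are $q\le p$ and a continuous function $f$ on $[q]$ such that $q\Vdash\dot z=f(x_G)$. The same holds if $\dot z$ names a point of $\R^m$. In particular, $\PP$ preserves $\aleph_1$.
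\end{lemma}

\begin{proof}
Take a countable $N\prec H(\chi)$ such that $A=N\cap\lambda$ is regular, and a cofinal sequence $\{(X_k,F_k)\}$ for $A$. A descending sequence of conditions in $N$ will be built. Once a block has been settled, it changes only by the addition of coordinates on which it is constant.

At stage $k$ the first $k$ blocks are settled. Enlarge the domain to include $F_k$. Merge later blocks until block $k$ represents the restriction of $(X_k,F_k)$ to the current domain, and settle it.

Now run through the words $h$ of length $k+1$. If $p'$ is the current condition, choose $r\le p'_h$ in $N$ deciding $\dot z(k)$. By shrinking and cutting finitely many blocks, arrange that $[r]$ is constant on the first $k+1$ intervals of $p'$ and that a block of $r$ begins where these intervals end. On these intervals give the new coordinates their values in $r$, and beyond them use the blocks of $r$.

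The limit $q$ has domain $A$, and its block $k$ represents $(X_k,F_k)$. So $q$ is a condition, and $q_h$ decides $\dot z(k)$ for each word $h$ of length $k+1$. For points of $\R^m$, apply this to a rapidly converging sequence of rational approximations.
\end{proof}

\begin{lemma}\label{cc}
$\PP$ has the $\aleph_2$-chain condition.
\end{lemma}

\begin{proof}
Among $\aleph_2$ conditions, the Continuum Hypothesis, (C3) and Definition~\ref{good}(c) yield two conditions $p$ and $p'$, with domains $A$ and $A'$, such that:
\begin{itemize}
\item $R=A\cap A'$ is the complement in $A$ of a cap $U$;
\item some bijection $\pi:A\to A'$ fixes $R$ pointwise, carries the blocks $Y_k$ of $p$ to the blocks $Y'_k$ of $p'$, and carries the caps of $A$ onto the caps of $A'$.
\end{itemize}
Let block $k$ of $q$ consist of all $y\cup y'$ such that $y\in Y_k$ and $y'\in Y'_k$ agree on $R\times I_k$. It suffices to show that all but finitely many of these blocks represent a given $(X,F)$ on $A\cup A'$.

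Define a table on $A$ with rows $X\times2$. Its first step has string $U$ and separates the two copies of $X$. For each step $(W,\approx)$ of $X$, apply Lemma~\ref{subdivide} to the strings $W\cap A$ and $\pi^{-1}(W\cap A')$ and to the sets $C\cap A$ and $\pi^{-1}(C\cap A')$. Here $C$ ranges over the states at which the step is applied. The hypotheses hold by (C1), (C2) and the choice of $\pi$.

A string assigned to both sides is used with the pullback of $\approx$ to $X\times2$. A string assigned only to side $b$ is used with $\approx$ on copy $b$, the other copy forming one further class. After the first step, the state of $(s,0),(t,1)$ is always the intersection of $R$ with the state of $(s,0),(t,0)$. So all steps are legal.

The final states within the two copies are $\ag(s,t)\cap A$ and $\pi^{-1}(\ag(s,t)\cap A')$, and $(s,0)\sim_R(s,1)$. Let $e$ represent this table in $Y_k$, with the finite set $(F\cap A)\cup\pi^{-1}(F\cap A')$. Then $s\mapsto e(s,0)\cup\pi e(s,1)$ represents $(X,F)$ in block $k$ of $q$.
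\end{proof}

The next lemma is a variant of a theorem of Di Prisco, Llopis and Todorcevic \cite{DLT}.

\begin{lemma}\label{converge}
Let $c$ map the words of a condition $p$ into a compact metric space. Then the blocks can be shrunk so that every $(X,F)$ is still represented infinitely often, all blocks except those numbered $k_0<k_1<\cdots$ become singletons, and the functions $x\mapsto c(x\rest k_i)$ converge uniformly on the resulting product.
\end{lemma}

\begin{proof}
Let $v*w$ be $v$ followed by the part of $w$ beyond $|v|$. This makes the words a semigroup, and $*$ extends to ultrafilters by iterated limits. By standard facts on minimal idempotents \cite{HS}, there is $\mathcal P=\mathcal P*\mathcal P$ which lies in every two-sided ideal and is such that for each $\mathcal U$ there is $\mathcal R$ with $\mathcal P*\mathcal U*\mathcal R=\mathcal P$. The ultrafilters along which length tends to infinity form a two-sided ideal, so $\mathcal P$ is one of them.

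Call a set $B$ of words \emph{small} if there is $(X,F)$ such that, for $\mathcal P$-most $w$, the set $\{y\in Y_{|w|}:wy\in B\}$ does not represent $(X,F)$. By the Hales--Jewett theorem the small sets form a proper ideal. Let $\mathcal U$ be an ultrafilter with no small member, and take $\mathcal R$ as above. Put $\bar c(h)=\lim_{w\to\mathcal P}c(h*w)$. Then
$$\bar c(h)=\lim_{v\to\mathcal P}\bar c(h*v)=\lim_{v\to\mathcal P}\lim_{u\to\mathcal U}\lim_{w'\to\mathcal R}\bar c(h*v*u*w').$$

At stage $i$ a finite set $H$ of words of one length has been chosen. Below, ``close'' means within $2^{-i}$, and every requirement is for all $h\in H$. Choose $v$ so that $\bar c(h*v)$ and the inner double limit are close to $\bar c(h)$. The set $B$ of those $u$ for which the innermost limit is close to $\bar c(h)$ belongs to $\mathcal U$, so it is not small.

Hence there are a word $w$, longer than $h*v$, and a set $Z\subseteq Y_{|w|}$ representing the $i$-th term of a cofinal sequence, such that $c(h*v*w)$ is close to $\bar c(h)$ and $wz\in B$ for all $z\in Z$. Choose $w'$ so that $\bar c(h*v*(wz)*w')$ is close to $\bar c(h)$ for all $z\in Z$. Let $k_i=|w|$, and let the words $h*v*(wz)*w'$ form the next $H$. The errors are summable, which proves the lemma.
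\end{proof}

\begin{lemma}\label{smooth}
Let $\theta\in[\aleph_1,\lambda]$ be a cardinal, and let $1\le n<m$ with $d(\theta)\le n$. For every $p\in\PP$ and continuous $f:[p]\to\R^m$ there are $q\le p$ and a finite $P\subseteq\theta\cap A_q$ such that every set
$$\{f(x):x\in[q]\text{ and }x\rest(P\times\omega)=u\}$$
is uniformly $n$-smooth, and this remains true in every extension. If $\theta=\aleph_1$ then $P$ can be taken empty.
\end{lemma}

\begin{proof}
Take $P$ from Definition~\ref{good}(d) for $B=A_p$, and enlarge the domain of $p$ to the regular set $A=B\cup P$. Define $\equiv_f$ on words as in Section~4.

It may be assumed that, whenever $v\not\equiv_fw$ have length $k$, the vectors $f(v\tau)-f(w\tau')$ are non-zero and pairwise at angle less than $2^{-k}$. To arrange this, follow each block that is kept by a constant word and merge the two. The constant word is lengthened once for each pair $v,w$ that is still inequivalent, by a long initial part of a $\tau$ with $f(v\tau)\ne f(w\tau)$.

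Let $\{(X_k,F_k)\}$ be cofinal for $A$, with $P\subseteq F_0$. A condition $r\le p$ and $n$-planes $c(h)$, for the words $h$ of $r$, will be constructed so that:
\begin{itemize}
\item if $h\equiv_fh'$ then $c(h)=c(h')$;
\item if $|h|=k$, the rows $y,y'$ of block $k$ agree on the coordinates in $P$, and $hy\not\equiv_fhy'$, then $\angle(f(hy\tau)-f(hy'\tau'),c(h))<3\cdot2^{-k}$ for all $\tau,\tau'$.
\end{itemize}

Suppose that $k$ blocks have been built, using up at least $k$ blocks of $p$. Put $X_k$ in the form of Lemma~\ref{normal}, obtaining $\V$ and $\F$. If $V_\ell\in\V$ meets $S\in\F$ and is legal at $S$, then $S$ captures $\ell$. So the cap $V_\ell\cap S$ has label $\ell$, and $\ell$ occurs in $\G(S)$. By the choice of $P$, the first hypothesis of Lemma~\ref{flat} holds.

Take a full product $\prod_jZ_j$ of special tables. Represent the pairs $(Z_j,F_k)$ in an increasing sequence of unused blocks of $p$, and fix a row in every other unused block. For each word $h$ built so far, $f$ induces a continuous, $A$-invariant, $2^{-k}$-rigid function $g_h$ on $\prod_jZ_j$. Apply Lemma~\ref{flat} to the distinct functions among the $g_h$, and let $c(h)$ be the plane obtained for $g_h$. The image of the embedding of $X_k$ under the chosen representations represents $(X_k,F_k)$, and is taken as block $k$ of $r$. The two requirements follow from the assumption on $p$.

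Apply Lemma~\ref{converge} to $r$ and $c$, obtaining $q$ and the uniform limit $T(x)=\lim_ic(x\rest k_i)$. Lengths are still counted in blocks of $r$. By compactness there are $\eta_i>0$ such that $\|f(x)-f(y)\|<\eta_i$ implies $x\rest k\equiv_fy\rest k$ for all $k\le k_i+1$. It follows that $T(x)$ is a continuous function of $f(x)$.

Let $x,y\in[q]$ agree on $P\times\omega$, with $f(x)\ne f(y)$. Take the least $i$ such that $x\rest(k_i+1)\not\equiv_fy\rest(k_i+1)$. Then $x\rest k_i\equiv_fy\rest k_i$, so replacing $y\rest k_i$ by $x\rest k_i$ does not change $f(y)$. Hence
$$\angle(f(x)-f(y),c(x\rest k_i))<3\cdot2^{-k_i}.$$
Since $\|f(x)-f(y)\|\ge\eta_i$, the index $i$ tends to infinity as this distance tends to $0$. This proves uniform smoothness. The estimates used are absolute.
\end{proof}

These lemmas combine to give the main result.

\begin{theor}\label{main}
Let $\{\kappa_n\}_{n\in\omega}$ be admissible, with $\kappa_0<\aleph_\omega$. Then there is a cardinal preserving forcing extension of $L$ in which $2^{\aleph_0}=\kappa_0$ and $\dd_{m,n}=\kappa_n$ whenever $m>n$. Moreover, for $1\le n<m$ the space $\R^m$ is the union of $\kappa_n$ uniformly $n$-smooth sets, and these can be taken to have codes in $L$ if $\kappa_n=\aleph_1$.
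\end{theor}

\begin{proof}
Force with $\PP$ over the model of Corollary~\ref{ground}. Cardinals are preserved by Lemmas~\ref{reading} and~\ref{cc}. Every real is $f(x_G)$ for one of $\lambda$ ground model functions $f$, so $2^{\aleph_0}\le\lambda$.

For $n\ge1$ apply Lemmas~\ref{reading} and~\ref{smooth} with $\theta=\kappa_n$. Each point of $\R^m$ lies in a uniformly $n$-smooth section of a compact subset of some $(\omega^\omega)^k\times\R^m$ coded in $L$. The section is taken at $x_G\rest(P\times\omega)$ for some $P\in[\kappa_n]^k$. There are at most $\kappa_n$ such sections, and $P$ can be taken empty if $\kappa_n=\aleph_1$.

For the lower bounds, let $0\le n<m$ and suppose that $\mu=\dd_{m,n}<\kappa_n$. Then $\mu\ge\aleph_1$ and $d(\mu)\ge n+1$. Cover $\R^m$ by $\mu$ non-empty sets as in Lemma~\ref{cone}. Each has a dense sequence, which is a continuous ground model function of countably many coordinates of $x_G$. By Lemma~\ref{cc}, all these coordinates lie in a ground model set $T$ of size $\mu$.

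Take $K=\{a_0,\dots,a_n\}$ from Definition~\ref{good}(e). Fix a continuous injection $\iota:\omega^\omega\to\R$ and put
$$y(x)=\bigl(\iota(x(a_0,\cdot)),\dots,\iota(x(a_n,\cdot)),0,\dots,0\bigr).$$
The point $y(x_G)$ belongs to one of the sets. So there are $l\le n$, a rational $\epsilon>0$, a condition $q$ with $K\subseteq A_q$, and a continuous $f$ on $[q]$ depending only on coordinates in $T$, such that $q$ forces the following for $x=x_G$:
\begin{quote}
all secants of the sequence $f(x)$ make an angle at least $\epsilon$ with axis $l$, and $y(x)$ lies in the closure of this sequence.
\end{quote}
By Lemma~\ref{reading}, assume that for each $k$ the index of a term within $2^{-k}$ of $y(x_G)$ is also read continuously on $[q]$. With these witnesses the statement is a closed property of $x$. It therefore holds for every $x\in[q]$, since otherwise some $q_h$ would force it to fail.

By (e), $A_q$ has a cap meeting $T\cup K$ exactly in $\{a_l\}$. Consider the table with two rows which are separated by this cap. Some block of $q$ represents it with $F=\{a_l\}$. This gives $x,x'\in[q]$ such that $f(x)=f(x')$, while $y(x)$ and $y(x')$ differ exactly in coordinate $l$. Both points lie in the closure of $f(x)$, which is a contradiction.
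\end{proof}

By Theorem~\ref{zfc}, admissibility cannot be weakened. The hypothesis $\kappa_0<\aleph_\omega$ is needed because the preparatory iteration descends one cardinal at a time. Whether it can be dropped, at least when every $\kappa_n$ has uncountable cofinality, is left open.

\section{Covering by graphs of functions}

A family of $n$-ary functions covers $\R^{n+1}$ if every point, after a permutation of its coordinates, lies on the graph of one of them. By a theorem of Kuratowski, $\aleph_1$ functions can do this only if $2^{\aleph_0}\le\aleph_{n+1}$. Abraham and Geschke \cite{AG} showed, for arbitrarily large $\kappa$, that $\kappa$ \emph{continuous} functions can suffice when $2^{\aleph_0}=\kappa^{+n}$. Ciesielski and Pawlikowski \cite{CP} covered the plane by $\aleph_1$ functions of class $C^1$ in the iterated Sacks model, where $2^{\aleph_0}=\aleph_2$.

\begin{corol}\label{C1}
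For each $n\ge1$ it is consistent that $2^{\aleph_0}=\aleph_{n+1}$ and that $\R^{n+1}$ is covered by $\aleph_1$ functions of class $C^1$, all with codes in $L$.
\end{corol}

\begin{proof}
Apply Theorem~\ref{main} with $\kappa_k=\aleph_{n+1-k}$ for $k\le n$ and $\kappa_k=\aleph_1$ for $k>n$. A uniformly $n$-smooth subset of $\R^{n+1}$ is a finite union of compact sets, on each of which the secants and tangent planes stay away from some coordinate axis. Such a set is the graph of a function on a compact subset of $\R^n$ which has a continuous derivative and a uniform first order Taylor estimate. By Whitney's theorem \cite{W}, applied in $L$, it extends to a $C^1$ function on $\R^n$.
\end{proof}

The constructibility degrees have breadth at most $n$ if, among any $n+1$ reals, one is constructible from the others. Andretta and Notaro \cite{AN} observe that this implies $2^{\aleph_0}\le\aleph_{n+1}$. They ask whether breadth $n$ is consistent with $2^{\aleph_0}=\aleph_{n+1}$ when $n>1$. In the model of Corollary~\ref{C1} the breadth is at most $n$, and by their inequality it is not smaller.

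\begin{corol}
For each $n\ge1$ it is consistent that $2^{\aleph_0}=\aleph_{n+1}$ and that the constructibility degrees have breadth $n$.
\end{corol}

Stepr\=ans \cite[Theorem 5.1]{S1} proved that $\dd_{2,1}$ equals $\operatorname{dec}(\mathcal C,\mathcal D)$, the number of differentiable functions needed to decompose every continuous one, infinite derivatives being permitted. The homogeneity number $\mathfrak{hm}$ of \cite{GKKS,GGK} is the least number of sets covering $2^\omega$ on each of which the parity of the first difference of two points is constant. It is shown in \cite{GKKS} that $2^{\aleph_0}\le\mathfrak{hm}^+$, and that $\mathfrak{hm}=\aleph_1<2^{\aleph_0}$ is consistent. Both cardinals can now be placed strictly between $\aleph_1$ and the continuum.

\begin{corol}
For each $k\ge1$ it is consistent that $\mathfrak{hm}=\operatorname{dec}(\mathcal C,\mathcal D)=\aleph_k$ and $2^{\aleph_0}=\aleph_{k+1}$.
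\end{corol}

\begin{proof}
Take $\kappa_0=\aleph_{k+1}$ and $\kappa_n=\aleph_k$ for $n\ge1$. It remains to see that $\mathfrak{hm}\le\dd_{2,1}$. Send $z\in2^\omega$ to
$$\Bigl(\sum_iz(2i)10^{-2i},\ \sum_iz(2i+1)10^{-2i-1}\Bigr).$$
A secant of the image is within $\pi/12$ of the horizontal or of the vertical, according to the parity of the first difference. As in Lemma~\ref{cone}, a $1$-smooth set is a countable union of sets whose secants are all within $\pi/12$ of a single line. The parity is constant on the preimage of each such set.
\end{proof}

\end{document}
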